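\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\title[Newton polygons and the canonical bundle formula]{Newton polygons and the denominators in the canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Floris's upper and lower bounds on the denominators
of the moduli part of an lc-trivial fibration with fibres of genus zero.
If the fibre has index $r$, the fibration is described by one polynomial
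of degree at most $2r$. By differentiating it $r$ times, we show that the
moduli part can be read from its Newton polygon.
The upper bounds follow at once, and the lower bounds come from a single
explicit polynomial. We also determine the best global bound.
\end{abstract}

\maketitle

\section{Introduction}

The canonical bundle formula describes a log canonical divisor that is trivial
on the fibres of a fibration in terms of divisors on the base.
It goes back to Kodaira's work on elliptic surfaces.
For an lc-trivial fibration $f\colon (X,B)\to Z$ it takes the form \cite{Amb}
\begin{equation}\label{cbf}
K_X+B+\frac1r(\varphi)=f^*(K_Z+B_Z+M_Z).
\end{equation}
Here $r$ is the Cartier index of the fibre and $\varphi$ is a rational function.
The discriminant $B_Z=\sum\beta_p\,p$ records the singularities of the fibres,
and the moduli part $M_Z=\sum m_p\,p$ records their variation.
Effective applications require control of the least positive integer $V$
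such that $VM_Z$ is integral.

For fibres of dimension one, Prokhorov and Shokurov proved that the moduli
part is effectively semiample, and they suggested that the multiple $12r$
might suffice \cite[Theorem 8.1, Remark 8.2]{PS}.
Floris showed that this fails for rational fibres, and proved the following
two theorems \cite[Theorems 1.5 and 1.6]{Flo}.
Our purpose is to give a simpler proof of them. The first is local on $Z$.

\begin{teo}\label{local}
Let $f\colon (X,B)\to Z$ be an lc-trivial fibration with generic fibre of genus zero.
For each prime divisor $p\subset Z$ there is an integer $1\le l\le 2r$ with
$rl\,m_p\in\Z$. If $r(K_X+B)$ is Cartier, then also $rl\,\beta_p\in\Z$.
\end{teo}

The assertion on $\beta_p$ needs some normalisation of $B$, because adding
$\varepsilon f^*p$ to $B$ adds $\varepsilon$ to $\beta_p$.
Our hypothesis holds under the normalisation made in \cite[Remark 2.11]{Flo}.
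To state the global theorem, put
\[
N(r)=r\cdot\lcm(1,\dots,2r)=r\prod_{q\le 2r,\ q\text{ prime}}q^{s(q)},
\qquad s(q)=\max\{s\mid q^s\le 2r\}.
\]

\begin{teo}\label{global}
The following hold for lc-trivial fibrations with generic fibre of genus zero.
\begin{enumerate}
\item No polynomial in $r$ bounds $V$: given $n$, for every large $r$
there is a fibration of index $r$ with $V\ge r^{n+1}$.
\item The divisor $N(r)M_Z$ is always integral.
\item For every $r\ge1$ there is a fibration of index $r$ with $V=N(r)/r$.
\end{enumerate}
\end{teo}

In \cite{Flo}, part (3) is stated for odd $r$, and the best global bound is
left as a question. Our method answers it.

\begin{prop}\label{best}
For $r\ge2$, the integer $V$ always divides $r\cdot\lcm(1,\dots,2r-1)$,
and equality occurs. Thus $N(r)$ is optimal unless $r$ is a power of $2$,
in which case $N(r)/2$ is optimal.
\end{prop}

The proof in \cite{Flo} cuts the base down to a curve, passes to a
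$\PP^1$-bundle, takes a log resolution, and contracts $(-1)$-curves until
the multiplicity of a log canonical place can be bounded by an intersection number.
The bound is then transferred from $B_Z$ to $M_Z$.
The examples there need a separate computation with blow-ups and two different
arithmetic choices of orders of tangency.

We replace these steps by one formula. In a coordinate $x$ on the generic
fibre, $P=1/\varphi$ is a polynomial of degree at most $2r$.
After a translation of $x$,
\begin{center}
\emph{$-r\,m_p$ is the height of the Newton polygon of $P$ at the abscissa $r$.}
\end{center}
The polygon has integral vertices and width at most $2r$, which gives the upper bounds.
No translation is needed when $P$ has at most $r+1$ terms.
On the line with coordinate $z$ we can therefore read off that
\begin{equation}\label{example}
P=1+\sum_{j=r+1}^{2r}\frac{x^j}{z-j}
\qquad\text{gives}\qquad
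M_Z=\sum_{j=r+1}^{2r}\frac1j\,[j]-\frac1{2r}\,[\infty],
\end{equation}
which gives the lower bounds.
Both uses of the formula rest on Lemma \ref{key}, whose proof consists of
differentiating $P$ and counting terms.
The argument needs no resolution of singularities, no theory of surfaces
and no induction on the dimension.

Before \cite{Flo}, Todorov \cite{Tod} had obtained a much larger bound in the
generically klt case by the method of Fujino and Mori \cite{FM}.
The recent preprints \cite{OAI,HLS} bound the denominators in every relative
dimension by much deeper methods.

Several ideas used below are known, although we prove what we need.
That Newton polygons in suitable coordinates compute thresholds of plane curves
goes back to Varchenko \cite{Var}; see also \cite[Theorem 6.40]{KSC} and \cite{Pae}.
This principle is used in \cite[Appendix B]{HJL} and \cite{Chen},
after reduction to a surface, to bound thresholds of fibres from below.
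The function $w$ of Section \ref{loc} is, up to sign and normalisation,
the weight function of \cite{MN,BN}, and weights are applied to denominators in \cite{OAI}.
The count of terms in Lemma \ref{key} is the argument of Haj\'os's lemma \cite{Haj}:
a nonzero polynomial with a nonzero root of multiplicity $k$ has more than $k$ terms.

\section{Notations and preliminaries}

\subsection{Notations, definitions and known results}
Varieties are defined over $\C$. A pair $(X,B)$ consists of a normal variety and a
$\Q$-divisor, not necessarily effective, such that $K_X+B$ is $\Q$-Cartier.
We write $a(E,X,B)$ for the discrepancy of a prime divisor $E$ over $X$, as in \cite{KM},
and $A^*(X,B)$ for the sum of the $a(E,X,B)E$ with $a(E,X,B)>-1$.

\begin{defi}\label{lctrivial}
A contraction $f\colon (X,B)\to Z$ of normal varieties is an
\emph{lc-trivial fibration} if
\begin{enumerate}
\item $(X,B)$ is log canonical over the generic point of $Z$;
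\item $f_*\mathcal O_X(\lceil A^*(X,B)\rceil)$ has rank one;
\item $K_X+B+\frac1r(\varphi)$ is the pull-back of a $\Q$-Cartier divisor on $Z$,
for some positive integer $r$ and some $\varphi\in\C(X)^*$.
\end{enumerate}
The least possible $r$ is the \emph{index}. As in \cite{Flo}, we take this $r$ and fix $\varphi$.
\end{defi}

Put $\K=\C(Z)$. Fix a prime divisor $p\subset Z$, with valuation $v$,
uniformiser $t$ and residue field $\C(p)$.
From now on $E$ denotes a prime divisor over $X$ that dominates $p$.
The valuation $v_E=\ord_E/\ord_E(t)$ extends $v$.
The log canonical threshold of $f^*p$ over the generic point of $p$ is
\begin{equation}\label{lct}
\gamma_p=\inf_E\frac{1+a(E,X,B)}{\ord_E(t)}.
\end{equation}
One sets $\beta_p=1-\gamma_p$, and then \eqref{cbf} defines $M_Z$.

Suppose that the generic fibre $F$ has genus zero, and write $B|_F=\sum b_iQ_i$.
Condition (1) gives $b_i\le1$. Condition (2) says that the effective divisor
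$\sum_{b_i<1}\lceil -b_i\rceil Q_i$ has only constant sections, so it is zero.
Hence $0\le b_i\le 1$.

To compute $m_p$ and $\beta_p$ we may assume that $F=\PP^1_\K$.
Indeed, $F$ is a conic $a_0T_0^2+a_1T_1^2+a_2T_2^2=0$, and after renumbering
$v(a_0/a_1)$ is even. Adjoining $\sqrt{-a_0/a_1}$ gives $F$ a rational point.
This base change is \'etale over the generic point of $p$, so pulling back
\eqref{cbf} changes neither $\gamma_p$ nor $m_p$.

So let $\C(X)=\K(x)$. Changing $K_X$ or $K_Z$ by a principal divisor
is compensated by multiplying $\varphi$ by an $r$-th power, with $M_Z$ unchanged.
We may thus take $K_Z=(\eta)$ and $K_X=(\eta\wedge dx)$ for a rational top form
$\eta$ on $Z$. The choice of $\eta$ then affects neither $\varphi$ nor $M_Z$.
Put $P=1/\varphi$. On $F$, formula \eqref{cbf} reads $(P)=rB|_F-2r[\infty]$.
Therefore
\begin{equation}\label{poly}
P\in\K[x],\qquad r\le\deg P\le 2r,\qquad
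\text{all roots of $P$ have multiplicity $\le r$.}
\end{equation}

\subsection{A useful result on derivatives}
Choose $z_2,\dots,z_d\in\mathcal O_{Z,p}$ lifting a transcendence basis of $\C(p)$, and put
\[
\eta=\frac{dt}{t}\wedge dz_2\wedge\dots\wedge dz_d,
\qquad
A_E=\frac{1+\ord_E(\eta\wedge dx)}{\ord_E(t)}.
\]
The form $\eta$ has a simple pole along $p$.
Derivatives of elements of $\K(x)$ are taken with respect to $x$.

\begin{lem}\label{der}
\begin{enumerate}
\item For all $E$ and all $g\in\K(x)$ we have $v_E(g')\ge v_E(g)-A_E$.
In particular $v_E(x-u)\le A_E$ for all $u\in\K$.
\item For every $s\in\Q$ there is an $E$ with $v_E(x)=A_E=s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g\ne0$ and let $\pi$ be a uniformiser of $E$.
At the generic point of $E$, the $dz_i$ are regular, and each of $dt/t$ and $dg/g$
is an integer multiple of $d\pi/\pi$ plus a regular form. So
$\eta\wedge dg/g=(g'/g)\,\eta\wedge dx$ has at most a simple pole along $E$.
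This is the required inequality.

(2) Write $s=b/e$ in lowest terms, with $e>0$.
On the birational model $Z\times\PP^1$, take $E=p\times\PP^1$ if $b=0$.
Otherwise take the monomial divisor over $\{t=x^{\pm1}=0\}$ with weights $(e,|b|)$,
the sign being that of $b$; its discrepancy is $e+|b|-1$.
In both cases $\ord_E(t)=e$, $\ord_E(x)=b$, and $\eta\wedge dx/x$ has a simple
pole along $E$. Hence $A_E=b/e$.
\end{proof}

\section{Local results}\label{loc}

We keep the notation above and put $w(E)=v_E(P)-rA_E$.
The coefficient of $p$ in $K_Z+B_Z+M_Z$ is $m_p-\gamma_p$.
Taking orders along $E$ in \eqref{cbf} therefore gives
\begin{equation}\label{order}
\frac{1+a(E,X,B)}{\ord_E(t)}=A_E-\frac1r\,v_E(P)-(m_p-\gamma_p).
\end{equation}
By \eqref{lct} the infimum of the left side is $\gamma_p$, so
\begin{equation}\label{sup}
-r\,m_p=\sup_E w(E).
\end{equation}

For $u\in\K$, expand $P=\sum_{j=0}^{2r}c_j(x-u)^j$.
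The Newton polygon of this expansion is the lower convex hull of the points
$(j,v(c_j))$ with $c_j\ne0$. Let $h(u)$ be its height at the abscissa $r$,
which is defined by \eqref{poly}.
Describing the polygon by its supporting lines and by its chords,
with $v(0)=+\infty$, we get
\begin{align}
h(u)&=\max_{s\in\Q}\ \min_j\,\bigl(v(c_j)+(j-r)s\bigr),\label{lines}\\
h(u)&=\min\Bigl\{v(c_r),\ \min_{i<r<j}\frac{(j-r)v(c_i)+(r-i)v(c_j)}{j-i}\Bigr\}.\label{chords}
\end{align}

\begin{lem}\label{key}
Write $P=\sum c_jx^j$, and suppose that $w(E)>h(0)$. Then
\begin{enumerate}
\item at least $r+2$ of the points $(j,v(c_j))$, $c_j\ne0$, are collinear;
\item $v_E(x-u)>v_E(x)$ for some $u\in\K$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=v_E(x)$ and $\mu=\min_j(v(c_j)+js)$, and let $J$ be the set of indices
attaining this minimum.
By \eqref{lines} we have $w(E)>\mu-rs$, that is, $v_E(P)>\mu+r(A_E-s)$.
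Lemma \ref{der}(1) gives $A_E\ge s$ and
\begin{equation}\label{vanish}
v_E\bigl(x^kP^{(k)}\bigr)\ge v_E(P)-k(A_E-s)>\mu\qquad\text{for }0\le k\le r.
\end{equation}

(1) We have $x^kP^{(k)}=\sum_j j(j-1)\cdots(j-k+1)\,c_jx^j$.
Taking linear combinations, we get $v_E\bigl(\sum_j q(j)c_jx^j\bigr)>\mu$
for every $q\in\Q[T]$ of degree at most $r$.
If $|J|\le r+1$, we can choose $q$ to be nonzero at exactly one element of $J$.
The sum then has value $\mu$, a contradiction. So $|J|\ge r+2$.

(2) Since $J\subset\{0,\dots,2r\}$, it follows that $J$ contains two consecutive integers.
Hence $s$ and $\mu$ are integers. Put $y=t^{-s}x$ and write $t^{-\mu}P=R(y)$.
Then $v_E(y)=0$, and $R\in\mathcal O_{Z,p}[T]$ has nonzero reduction $\bar R\in\C(p)[T]$.
By \eqref{vanish}, the residue $\bar y\in\C(E)$ is a root of $\bar R$
of multiplicity at least $r+1$.
So the $(r+1)$-th power of its minimal polynomial over $\C(p)$ divides $\bar R$.
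As $\deg\bar R\le 2r$, we get $\bar y\in\C(p)$.
Lift it to $y_0\in\mathcal O_{Z,p}$ and take $u=t^sy_0$.
\end{proof}

\begin{teo}\label{formula}
We have $-r\,m_p=\max_{u\in\K}h(u)$.
If $P=\sum c_jx^j$ and no $r+2$ of the points $(j,v(c_j))$, $c_j\neq0$, are collinear,
then $-r\,m_p=h(0)$.
\end{teo}

\begin{proof}
Replacing the coordinate $x$ by $x-u$ changes neither the form $\eta\wedge dx$
nor the function $P$, so it does not change $w$.
Apply Lemma \ref{der}(2) to $x-u$, with $s$ attaining the maximum in \eqref{lines}.
This gives an $E$ with $w(E)\ge h(u)$. So $h(u)\le -r\,m_p$ for all $u$, by \eqref{sup}.
The second assertion now follows from \eqref{sup} and Lemma \ref{key}(1).

In general, fix $E$. The values $v_E(x-u)$ lie in a discrete group and are at most $A_E$,
so some $u\in\K$ maximises them.
Lemma \ref{key}(2), applied to $x-u$, gives $w(E)\le h(u)$.
Hence $-r\,m_p=\sup_u h(u)$. The supremum is attained because the numbers
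\eqref{chords} have bounded denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{formula} and \eqref{chords}, we have $rl\,m_p\in\Z$ with
$l=1$ or $l=j-i\le 2r$.
If $r(K_X+B)$ is Cartier, then \eqref{order} for $E=p\times\PP^1$ shows that
$r(m_p-\gamma_p)\in\Z$. Hence $rl\,\beta_p\in\Z$.
\end{proof}

\section{Global results}

All our examples are of the following kind.
Let $Z=\PP^1$, with coordinate $z$, and let $X=Z\times\PP^1$, with
$K_Z=(dz)$ and $K_X=(dz\wedge dx)$.
Let $P\in\C(z)[x]$ be separable of degree $2r$, and let $D\subset X$ be the closure
of its zero divisor on the generic fibre. Put $B=\frac1rD$ and $\varphi=1/P$.
The divisor $K_X+B+\frac1r(\varphi)$ is vertical, so it is a pull-back from $Z$.
On a general fibre, $B$ consists of $2r$ distinct points with coefficient $1/r$.
Thus $P$ defines an lc-trivial fibration of index $r$.

\begin{proof}[Proof of Theorem \ref{global}]
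(2) Each of the integers $rl$ in Theorem \ref{local} divides $N(r)$.

(3) Take $P$ as in \eqref{example}. It is separable, because $(z-2r)P$ is an
Eisenstein polynomial at $z=2r$. It has only $r+1$ terms, so
Theorem \ref{formula} and \eqref{chords} give, at every point $p\in Z$,
\begin{equation}\label{max}
m_p=\max_{r<j\le 2r}\frac{\ord_p(z-j)}{j}.
\end{equation}
This is the divisor $M_Z$ displayed in \eqref{example}.
Each of $1,\dots,r$ divides one of the $r$ consecutive integers $r+1,\dots,2r$. Hence
\[
V=\lcm(r+1,\dots,2r)=\lcm(1,\dots,2r)=N(r)/r.
\]

(1) We use the same example and a classical estimate (see \cite{Nair}).
The integral $\int_0^1y^r(1-y)^{r-1}dy$ is positive, is at most $4^{1-r}$,
and is an integer combination of $\frac1{r+1},\dots,\frac1{2r}$.
So $V\ge4^{r-1}$, which exceeds $r^{n+1}$ for large $r$.
\end{proof}

The rest of this section contains complements to Theorem \ref{global}.

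\begin{oss}
In the example \eqref{example} we have $B_Z+M_Z=\frac1r\sum_j[j]$.
So all coefficients of $B_Z$ are less than $1$, and $(X,B)$ is log canonical everywhere.
For $r\ge2$, replacing $\varphi$ by $\varphi/(z-2r+1)$ turns the coefficient of
$M_Z$ at $[2r-1]$ into $\frac1{2r-1}-\frac1r$, whose denominator is $2r^2-r$.
This recovers \cite[Counterexample 1.4]{Flo}.
\end{oss}

\begin{oss}
Another choice of $\varphi$ adds to $M_Z$ a divisor $\frac1r(g)$ with $g\in\K^*$,
and for $r\ge2$ this may change $V$.
One can arrange that Theorem \ref{global}(3) holds for all choices.
Put $L=N(r)/r$, and choose positive integers $e_j$, $r<j\le2r$, with
$\sum e_j/j\equiv1/L$ modulo $\Z$.
In $P$, replace $z-j$ by a rational function $g_j$ of degree $e_j$ with simple zeros,
where the divisors $(g_j)$ have disjoint supports.
The proof of \eqref{max} gives $m_p=1/j$ at the zeros of $g_j$, and $m_p=0$ elsewhere.
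For every $\varphi$, the divisor $LM_Z$ is then integral and $\deg M_Z$ has
denominator $L$. So $V=L$.
\end{oss}

\begin{proof}[Proof of Proposition \ref{best}]
The only chord in \eqref{chords} with $j-i=2r$ has height $\frac12(v(c_0)+v(c_{2r}))$.
So for $r\ge2$ we can take $l\le2r-1$ in Theorem \ref{local}, which gives the upper bound.

Choose distinct points $p_{ij}\in\C^*$ for $0\le i<r<j\le2r$.
At $p_{ij}$ prescribe $v(c_i)=0$ and $v(c_j)=1$. Prescribe nonnegative orders for
the other $c_k$ so that the points $(k,v(c_k))$ lie above the line through
$(i,0)$ and $(j,1)$, and no three of the $2r+1$ points are collinear.
By the Chinese remainder theorem there are $c_0,\dots,c_{2r}\in\C[z]$ with these orders
such that $P=\sum c_kx^k$ equals $x^{2r}-1$ at $z=0$.
Then $P$ is separable of degree $2r$, and Theorem \ref{formula} gives
\[
m_{p_{ij}}=-\frac{r-i}{r(j-i)}.
\]
For $2\le l\le r$, the pair $(r-1,r-1+l)$ gives the coefficient $-1/(rl)$.
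For $r<l<2r$, the pairs $(0,l)$ and $(1,l+1)$ give coefficients that differ by $1/(rl)$.
So $rl$ divides $V$ for $2\le l\le2r-1$, and the bound is attained.
Finally, $\lcm(1,\dots,2r)/\lcm(1,\dots,2r-1)$ equals $2$ if $2r$ is a power of $2$,
and equals $1$ otherwise.
\end{proof}

\end{document}
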